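# A short proof of the dual-modular density decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Ma proved that, for a supermodular reward and a submodular cost, three kinds of allocation coincide: the lexicographically optimal ones, the locally maximin ones, and those that realize the density decomposition. We give a self-contained proof of about one page. It moves a little reward, or a little cost, between two agents. It needs no convex program, no distributions on permutations, and no separation or intersection theorem. The same move gives direct proofs of Chan and Ma's two theorems on minimizing divergences.

## 1. The theorem

Let $V$ be a finite nonempty set, and let $f,g:2^V\to\mathbb R_{\ge0}$ satisfy $f(\emptyset)=g(\emptyset)=0$. The *reward* $f$ is monotone and supermodular. The *cost* $g$ is strictly monotone and submodular. For a vector $z$ write $z(A)=\sum_{v\in A}z_v$, and for a set function $h$ write $h(A\mid P)=h(A\cup P)-h(P)$.

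An **allocation** is a pair $(x,y)\in\mathbb R^V\times\mathbb R^V$ such that
$$x(A)\ge f(A)\quad\text{and}\quad y(A)\le g(A)\qquad\text{for all }A\subseteq V,$$
with equality in both for $A=V$. These conditions imply $x_v\ge f(\{v\})\ge0$ and $y_v\ge g(V)-g(V\setminus\{v\})>0$. The **density** of $v$ is $\rho_v=x_v/y_v\ge 0$.

An allocation is **lexicographically optimal** if its list of densities, sorted in nonincreasing order, is lexicographically least among all allocations. Call a set $A$ **tight** if $x(A)=f(A)$ and $y(A)=g(A)$. The allocation is **locally maximin** if every *level set* $\{v:\rho_v\ge t\}$ with $t>0$ is tight. For $t=0$ the level set is $V$, which is always tight.

The **density decomposition** $V=S_1\cup\dots\cup S_k$ is built as follows. Given $P=S_1\cup\dots\cup S_{i-1}\ne V$, let $r_i$ be the maximum of $f(A\mid P)/g(A\mid P)$ over nonempty $A\subseteq V\setminus P$. Let $S_i$ be the maximizer that contains all others, and put $\rho^*_v=r_i$ for $v\in S_i$. Our proof also shows that this largest maximizer exists and that $r_1>\dots>r_k$.

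**Theorem 1** (Chan and Ma [3, Theorem 1.1]). *For an allocation $(x,y)$, the following are equivalent:*

- *(i) $\rho_v=\rho^*_v$ for all $v\in V$;*
- *(ii) $(x,y)$ is lexicographically optimal;*
- *(iii) $(x,y)$ is locally maximin.*

*Moreover, such an allocation exists.*

## 2. Previous proofs and what is new

For linear $g$, the vector $y$ is fixed and the theorem is due to Fujishige [9]. For general $g$, the difficulty is to find $x$ and $y$, in two different polytopes, that are proportional on each block $S_i$. We know two earlier approaches.

**Convex programming.** Chan and Ma [3] use the vertex description of base polytopes to represent an allocation by two distributions on permutations. They define a second local maximin condition for such distributions and relate it to the first (their Fact 2.10). They then minimize a strictly convex divergence and sort the permutations by a perturbation argument (Lemma 3.1). One induction identifies the densities (Lemma 3.2), and another treats lexicographic optimality (Fact 2.6).

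**Separation or intersection.** The existence assertion is older, under other names. It corresponds to the *universal pair of bases* of two polymatroids, studied by Nakamura [13] and Murota [12] and surveyed in [10]. In statistics it corresponds to the *least favorable pair* of Huber and Strassen [11]; see also Bednarski [1] and, for finite sets, Bronevich [2]. The shortest proof of Theorem 1 that we can assemble from this theory has four parts:

1. Show that the decomposition is well defined and has decreasing densities.
2. On each block $S_i$, find a linear function between $f(\cdot\mid P)$ and $r_i\,g(\cdot\mid P)$, using Frank's sandwich theorem [7] or Edmonds' intersection theorem [6].
3. Show that the resulting vectors concatenate to an allocation.
4. Compare an arbitrary allocation with this one, block by block, to obtain the equivalences.

The main difficulty is then inside the theorem cited in part 2.

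**What is new.** Our contribution is the proof. We work on the product of the two polytopes, where $x$ and $y$ can be changed one at a time. At a lexicographic optimum, moves of reward alone force $x=f$ on the level sets, and moves of cost alone force $y=g$ on them. The level sets are the same in both cases, so *no argument coupling the two polytopes is needed*. One chain of inequalities then identifies the decomposition.

This removes the convex program and the permutation representation from the first approach. It replaces parts 1–3 of the second, including the cited theorem, by one exchange argument. The real-valued sandwich theorem becomes a short consequence (Corollary 5).

The tools are classical. The greedy vector and the uncrossing of tight constraints go back to Edmonds [6]. Two-element exchanges characterize lexicographic optima on a single base polytope in Fujishige [9] and, for integer points, in Frank and Murota [8]. To our knowledge, this argument has not previously been used to prove the theorem for two polytopes.

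## 3. Proof of Theorem 1

Consider an allocation with $\rho_u>\rho_v$. A **transfer** moves an amount $\varepsilon>0$ either of reward from $u$ to $v$, or of cost from $v$ to $u$. We require that the costs stay positive and that the new densities satisfy
$$\rho_v\le\rho'_v<\rho'_u<\rho_u. \tag{1}$$
Since $x_u>0$ and $x_v\ge0$, every sufficiently small $\varepsilon$ meets these requirements, for both kinds of transfer. The result of a transfer need not be an allocation. Call an allocation **stable** if no transfer turns it into another allocation.

**Step 0: a lexicographic optimum exists.** Identify $V$ with $[n]=\{1,\dots,n\}$ and set $y_i=g([i])-g([i-1])$. By submodularity,
$$y(A)\le\sum_{i\in A}\bigl(g(A\cap[i])-g(A\cap[i-1])\bigr)=g(A),$$
with equality for $A=V$. The same construction for $f$ gives $x$, with the inequality reversed. Thus allocations exist. They form a compact set, on which the sorted densities are continuous functions. Minimizing these functions in turn gives a lexicographic optimum.

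**Step 1: (ii) implies stability.** By (1), a transfer replaces $\rho_u$ and $\rho_v$ by two numbers smaller than $\rho_u$, and it changes no other density. So it makes the sorted list lexicographically smaller.

**Step 2: stability implies (iii).** Let $s$ be either of the two slack functions
$$A\mapsto x(A)-f(A),\qquad A\mapsto g(A)-y(A).$$
It is nonnegative and submodular. Hence its zeros are closed under union and intersection: if $s(A)=s(B)=0$, then $s(A\cup B)+s(A\cap B)\le0$, so both terms vanish.

Suppose $\rho_u>\rho_v$. Consider a transfer of reward if $s$ is the first slack function, and of cost if it is the second. The transfer preserves the totals and the other slack function. It lowers $s$, by $\varepsilon$, only on the sets that contain $u$ but not $v$. If $s$ were positive on all these sets, a small transfer would give an allocation. So by stability there is a set $T_{uv}$ with
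$$u\in T_{uv},\qquad v\notin T_{uv},\qquad s(T_{uv})=0.$$
Every level set $L\neq\emptyset,V$ can now be written as
$$L=\bigcup_{u\in L}\ \bigcap_{v\notin L}T_{uv}.$$
Hence $s(L)=0$. This holds for both slack functions, so $L$ is tight. The sets $\emptyset$ and $V$ are always tight.

**Step 3: (iii) implies (i).** Let $t_1>\dots>t_m\ge0$ be the distinct densities, and let $B_i=\{v:\rho_v=t_i\}$. Fix $i$ and put $P=B_1\cup\dots\cup B_{i-1}$. For every nonempty $A\subseteq V\setminus P$,
$$f(A\mid P)\ \le\ x(A)\ \le\ t_i\,y(A)\ \le\ t_i\,g(A\mid P). \tag{2}$$
The outer inequalities follow from the constraints on $A\cup P$, because $P$ is tight. The middle one holds because densities outside $P$ are at most $t_i$, and it is strict unless $A\subseteq B_i$. For $A=B_i$ all three are equalities, because $P\cup B_i$ is also tight.

Thus the maximum of $f(A\mid P)/g(A\mid P)$ is $t_i$, and $B_i$ is a maximizer containing all others. Taking $i=1,\dots,m$ in turn gives $S_i=B_i$ and $r_i=t_i$. Hence $\rho=\rho^*$.

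**Step 4: (i) implies (ii).** By Steps 0–3, a lexicographic optimum exists and has density vector $\rho^*$. Any allocation with that density vector has the same sorted list, so it is also optimal. ∎

## 4. Consequences

Nothing in this section is needed for Theorem 1. It shows that the shorter proof also yields the results that Chan and Ma obtain from their convex program. We do not treat their Frank–Wolfe convergence bounds. Throughout, $(x^*,y^*)$ is any locally maximin allocation.

### 4.1 Divergences

A *channel* is a nonnegative $V\times V$ matrix $K$ whose columns sum to 1. We call $(Kx,Ky)$ a *garbling* of $(x,y)$. A garbling of a garbling is again a garbling. The next statement is a finite form of Bednarski's theorem on least informative experiments [1]. We derive it directly from Section 3.

**Proposition 2.** *The allocation $(x^*,y^*)$ is a garbling of every allocation $(x,y)$.*

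*Proof.* We first show that every transfer is a garbling. Write $p_w=(x_w,y_w)\in\mathbb R^2$, and use primes for values after the transfer. The vectors $p_u,p_v$ are linearly independent, since $\rho_u\ne\rho_v$. By (1), both $p'_u$ and $p'_v$ lie in the cone they span, with $p'_u$ in its interior:
$$p'_u=ap_u+bp_v,\qquad p'_v=cp_u+dp_v,\qquad a,b>0,\quad c,d\ge0. \tag{3}$$
Since $p'_u+p'_v=p_u+p_v$, we have $a+c=b+d=1$. So (3), together with the identity on the other coordinates, defines a channel.

The allocations that are garblings of $(x,y)$ form a nonempty compact set. Choose a member $(\hat x,\hat y)$ whose sorted density list is lexicographically least. A transfer is a garbling and lowers this list, so $(\hat x,\hat y)$ is stable. By Steps 2 and 3 it is locally maximin, with density vector $\rho^*$.

Each $S_1\cup\dots\cup S_i$ is therefore tight for both $(\hat x,\hat y)$ and $(x^*,y^*)$, so $\hat y(S_i)=y^*(S_i)$. Consider the channel that sends each element of $S_i$ to $w\in S_i$ with probability $y^*_w/y^*(S_i)$. It maps $\hat y$ to $y^*$. It also maps $\hat x$ to $x^*$, because $\hat x=r_i\hat y$ and $x^*=r_iy^*$ on $S_i$. ∎

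**Corollary 3** ([3, Theorems 1.4 and 1.7]).

*(a) Suppose $f(V)=g(V)=1$. Then $(x^*,y^*)$ minimizes, over all allocations, every divergence $D$ that satisfies the data processing inequality $D(Kx\|Ky)\le D(x\|y)$.*

*(b) For every convex $\vartheta:[0,\infty)\to\mathbb R$, the allocation $(x^*,y^*)$ minimizes $D_\vartheta(x\|y)=\sum_v y_v\vartheta(\rho_v)$. If $\vartheta$ is strictly convex, then every minimizer is locally maximin.*

*Proof.* Part (a) is immediate from Proposition 2.

For (b), suppose that $(x,y)$ and $(x',y')=(Kx,Ky)$ are allocations. Then $\rho'_w$ is the average of the densities $\rho_z$, $z\in V$, with weights $K_{wz}y_z/y'_w$. Jensen's inequality gives
$$y'_w\,\vartheta(\rho'_w)\le\sum_{z\in V}K_{wz}\,y_z\,\vartheta(\rho_z). \tag{4}$$
Summing over $w$ gives $D_\vartheta(x'\|y')\le D_\vartheta(x\|y)$, so the first claim follows from Proposition 2.

If $\vartheta$ is strictly convex and $K$ comes from a transfer, then (4) is strict at $w=u$, because $a,b>0$ in (3). Hence a minimizer is stable, and by Step 2 it is locally maximin. ∎

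In [3], part (a) relies on a reduction to hockey-stick divergences taken from Chan and Xue [4]. That reduction is not needed here.

### 4.2 Contracts

Under a contract $\alpha\in(0,1]$, the agent maximizes $f(A)-\gamma g(A)$ with $\gamma=1/\alpha$. Dütting, Feldman and Gal Tzur [5] showed that the best response changes at most $|V|$ times. Chan and Ma describe it as follows.

**Corollary 4** (see [3, Theorem 1.2]). *For $\gamma\ge0$, the set $L=\{v:\rho^*_v\ge\gamma\}$ maximizes $f(A)-\gamma g(A)$. It is the only maximizer if $\gamma\notin\{r_1,\dots,r_k\}$.*

*Proof.* Since $L$ is tight, every $A\subseteq V$ satisfies
$$f(A)-\gamma g(A)\le\sum_{v\in A}(\rho^*_v-\gamma)\,y^*_v\le\sum_{v\in L}(\rho^*_v-\gamma)\,y^*_v=f(L)-\gamma g(L).$$
If no $\rho^*_v$ equals $\gamma$, the second inequality is strict for $A\ne L$. ∎

### 4.3 The sandwich theorem

Finally, we recover the result on which the classical approach rests.

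**Corollary 5** (Frank [7], real-valued version). *Let $p,q:2^V\to\mathbb R$ be supermodular and submodular, respectively, with $p\le q$ and $p(\emptyset)=q(\emptyset)=0$. Then some $z\in\mathbb R^V$ satisfies $p(A)\le z(A)\le q(A)$ for all $A\subseteq V$.*

*Proof.* Choose $M$ so large that $f(A)=p(A)+M|A|$ and $g(A)=q(A)+M|A|$ are strictly monotone. Take $(x,y)$ as in Theorem 1. Its largest density is $f(S_1)/g(S_1)\le1$, so $f(A)\le x(A)\le y(A)\le g(A)$ for all $A$. Put $z_v=x_v-M$. ∎
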